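# A short proof that the graphs $Q^m$ are minimal forbidden subgraphs for bicoloured-interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basit, Suter and Zhang constructed, for every $m\ge2$, a proper tolerance graph $Q^m$ on $6m+1$ vertices that is a minimal forbidden induced subgraph for bicoloured-interval graphs. We give a short, self-contained proof of this theorem for the same graphs. Non-representability follows from a comparison of signed radii on induced 4-cycles, and all the required representations come from one formula. The same formula shows that every $Q^m$ is an interval-sandwich graph, answering a question of these authors.

## 1. Introduction

A graph is a *proper tolerance graph* if its vertices can be given closed intervals $J_v$, none properly containing another, and tolerances $t_v>0$, so that $uv$ is an edge exactly when $|J_u\cap J_v|\ge\min\{t_u,t_v\}$.

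A graph is a *bicoloured-interval graph* if each vertex can be given an interval $I_v=[c_v-r_v,c_v+r_v]$ with $r_v>0$, and a colour $+$ or $-$, so that $uv$ is an edge exactly when $|c_u-c_v|\le\tau_{uv}$. Here
$$
\tau_{uv}=\begin{cases}\max\{r_u,r_v\}&\text{if $u,v$ have the same colour,}\\ r_u+r_v&\text{otherwise.}\end{cases}
$$
This class is closed under taking induced subgraphs.

**The graph.** Fix $m\ge2$ and put $n=2m$. The graph $Q=Q^m$ has $6m+1$ vertices: $z$, $q_1,\dots,q_{n-1}$, and the *row*
$$
a_0,\ b_1,\ a_1,\ b_2,\ \dots,\ a_{m-1},\ b_m,\ x,\ a_m,\ b_{m+1},\ \dots,\ a_{n-1},\ b_n .
$$
Its edges are as follows.

- For $1\le i<n$, the vertex $a_i$ is joined to $a_{i-1}$ and $b_i$.
- The vertex $x$ is joined to every other row vertex except $a_0$.
- The vertex $z$ is joined to every row vertex after $x$.
- The vertex $q_i$ is joined to every row vertex up to and including $b_i$.
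- The $q_i$ are pairwise adjacent, except for the pair $q_1q_{n-1}$.

This is the graph of [1], where our $a_i,b_i,q_i$ are called $2i+1,\ 2i,\ q_{n-i}$.

**Theorem** (Basit, Suter and Zhang [1, Theorem 4.14]). *For every $m\ge2$, the graph $Q^m$ is a proper tolerance graph and is not a bicoloured-interval graph, while each of its proper induced subgraphs is a bicoloured-interval graph.*

**Previous work.** The graphs representable with one colour are the 50% tolerance graphs, or equivalently the unit tolerance graphs. Bogart, Fishburn, Isaak and Langley [2] found infinitely many proper tolerance graphs that are minimal outside that class, and $Q^m$ adapts their construction.

The only previous proof of the Theorem that I know is in [1, Appendix B]. It consists of 22 lemmas, propositions and corollaries, and it also uses earlier results of [1] and a representation from [2].

**What is new.** The proof below has five short lemmas and uses no outside result. There are two simplifications.

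1. In [1], the colours are forced by case analyses of several small subgraphs. The centres are then ordered, and a reverse induction, with further colour cases, shows that the gaps between them increase. We instead compare *signed* radii on 4-cycles. This gives the colours, the order and the growth of the gaps together, with no induction.
2. In [1], properness uses a construction with three small parameters, and minimality uses separate constructions depending on the deleted vertex. We use one integer formula for both. For minimality we add an edge at the vertex instead of deleting the vertex.

We also answer Question 6.3 of [1], which was supported there by computations for $m\le6$.

Several ideas are retained. The final convexity obstruction goes back to [2]. Signed radii, Lemma 1, and the ideas of shortening the later gaps and recolouring one vertex are from [1]. Lemma 2 is a version, for signed radii, of the classical fact that tolerance graphs are alternately orientable [3; 4, Chapter 2].

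## 2. $Q$ is not a bicoloured-interval graph

### Three lemmas

Fix a bicoloured representation of any graph. Let $\rho_v=\pm r_v$ according to the colour of $v$, and put $\rho_v^+=\max\{\rho_v,0\}$ and $\rho_v^-=\max\{-\rho_v,0\}$. Directly from the definition,
$$
\tau_{uv}\ge\rho_u^++\rho_v^-,\qquad\text{with equality if }\rho_u\ge\rho_v. \tag{1}
$$
Write $u\prec v$ if $c_v-c_u>\tau_{uv}$. Two vertices are non-adjacent exactly when $u\prec v$ or $v\prec u$. We may always reflect the line or exchange the two colours.

**Lemma 1.** *Let $H$ be a connected subgraph containing neither $v$ nor a neighbour of $v$. Then either $u\prec v$ for all $u\in H$, or $v\prec u$ for all $u\in H$.*

*Proof.* Otherwise some edge $uu'$ of $H$ has $u\prec v\prec u'$. Then $c_{u'}-c_u>r_u+r_{u'}\ge\tau_{uu'}$, a contradiction. ∎

A *square* is an induced 4-cycle, and its *diagonals* are its two non-edges. Write $uv\gg st$ if $uv$ and $st$ are the diagonals of a square and $\min\{\rho_u,\rho_v\}>\max\{\rho_s,\rho_t\}$.

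**Lemma 2.** *If a square has diagonals $u\prec v$ and $s\prec t$, then $uv\gg st$ or $st\gg uv$. In the first case,*
$$
c_s+\rho_s^+<c_v\qquad\text{and}\qquad c_u<c_s+\rho_s^-. \tag{2}
$$

*Proof.* Suppose $\rho_u\ge\rho_t$. Applying (1) to the non-edge $st$, the edge $tu$ and the non-edge $uv$ gives
$$
c_s+\rho_s^+\ <\ c_t-\rho_t^-\ \le\ c_u+\rho_u^+\ <\ c_v-\rho_v^- .
$$
Since $sv$ is an edge, $\tau_{sv}\ge c_v-c_s>\rho_s^++\rho_v^-$. Hence $\rho_v>\rho_s$ by (1). Applying (1) to $uv$, $vs$ and $st$ now gives
$$
c_u+\rho_u^-\ <\ c_v-\rho_v^+\ \le\ c_s+\rho_s^-\ <\ c_t-\rho_t^+ .
$$
These two chains imply (2). For each of the four vertices, its term in the first chain minus its term in the second is its signed radius. Since $u,v$ come after $s,t$ in the first chain and before them in the second, $uv\gg st$.

If instead $\rho_u<\rho_t$, the same argument with the colours exchanged gives $st\gg uv$. ∎

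Thus comparing the signed radii on one edge of a square decides which alternative holds. The next lemma relates this to the colours. A *pendant at $v$* of a square is a further vertex whose only neighbour on the square is $v$.

**Lemma 3.** *If a square with diagonals $uv$ and $st$ has a pendant at $v$, then $uv\gg st$ if and only if $\rho_v>0$.*

*Proof.* Let $w$ be the pendant. By Lemma 1, the path $sut$ lies on one side of $w$, so by symmetry we may assume $s\prec t\prec w$. If $t$ had the colour of $v$ and $r_t\ge r_v$, we would get
$$
c_w-c_s>\tau_{st}+\tau_{tw}\ge\tau_{sv}+\tau_{vw}\ge c_w-c_s .
$$
So $t$ has the other colour or a smaller radius. Either way, $\rho_v-\rho_t$ has the sign of $\rho_v$, and Lemma 2 finishes the proof. ∎

### The contradiction

Suppose that $Q$ has a bicoloured representation. We may assume $\rho_x>0$.

**Step 1: the signed radii.** Lemma 3, with the pendants $b_n$ and $b_1$ at $x$ respectively, gives
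$$
xq_i\gg b_1b_i\quad(2\le i\le m),\qquad\quad xz\gg a_mb_i\quad(m<i\le n). \tag{3}
$$
In particular $\rho_z>\rho_{a_m}$, so Lemma 2 gives
$$
q_iz\gg a_mb_i\quad(m<i<n).
$$
For $i=n-1$ this square has the pendant $b_1$ at $q_{n-1}$, so $\rho_{q_{n-1}}>0$. Lemma 3, with the pendant $b_2$ at $q_{n-1}$, then gives
$$
q_1q_{n-1}\gg a_0b_1 .
$$
We now have $\rho_{q_i}>\rho_{b_i}$ for every $1\le i<n$, and therefore
$$
q_ia_i\gg a_{i-1}b_i\quad(1\le i<n). \tag{4}
$$
For $i=1$ this square has the pendant $a_2$ at $a_1$. Hence
$$
0<\rho_{a_1}<\rho_{a_2}<\dots<\rho_{a_{n-1}}. \tag{5}
$$

**Step 2: left and right.** The non-neighbours of $a_0$ induce a connected graph, since $x$ is adjacent to all the others except $z$, and $z$ is adjacent to $b_n$. By Lemma 1 we may assume that $a_0\prec v$ for each such vertex $v$. Applying Lemma 1 to the paths $a_0a_1\cdots a_{i-1}$, $a_0q_i$ and $a_0a_1x$ gives, respectively,
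$$
a_{i-1}\prec b_i\quad(1\le i\le n),\qquad q_i\prec a_i\quad(2\le i<n),\qquad x\prec z .
$$

**Step 3: convexity.** Write $c_i,r_i$ for the centre and radius of $a_i$. For $2\le i<n$ we have
$$
r_{i-1}<c_i-c_{i-1}\le r_i .
$$
The first inequality is (2) for the square (4). The second comes from the edge $a_{i-1}a_i$ and (5).

Put $e_0=c_1-r_1$, $e_n=c_{n-1}+r_{n-1}$, and $e_i=c_i$ for $1\le i<n$. Then $e_i-e_{i-1}\le r_i\le e_{i+1}-e_i$ for $1\le i<n$. So the sequence $(e_i)$ is convex, and $e_0+e_n\ge2c_m$.

We have $\rho_{a_1}>\rho_{a_0}$ by (4) and $\rho_x>\rho_{b_n}$ by (3). Applying (1) to the edges $a_1a_0$, $xb_n$ and to the non-edges $a_0\prec x$, $a_{n-1}\prec b_n$ gives
$$
e_0\le c_0+\rho_{a_0}^-<c_x-r_x,\qquad\quad e_n<c_{b_n}-\rho_{b_n}^-\le c_x+r_x .
$$
Adding these yields $2c_x>e_0+e_n\ge 2c_m$. But (2) for $xz\gg a_mb_{m+1}$ gives $c_x<c_m+\rho_{a_m}^-=c_m$. This contradiction shows that $Q$ is not a bicoloured-interval graph.

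## 3. Properness and minimality

### One construction

For $S\subseteq\{1,\dots,n\}$ and $1\le i\le n$, define
$$
g_i^S=2n^2+3i+n^2\,\mathbf 1_{i\in S},\qquad p_i^S=g_1^S+\dots+g_i^S,\qquad p_0^S=0 .
$$
Since $n\ge4$, every gap $g_i^S$ lies in $[2n^2+3,\,4n^2]$. Define positions $P_S(v)$ by this table.

| $v$ | $a_i$ | $b_i$ | $x$ | $q_{n-1}$ | $q_i\ (i\le n-2)$ | $z$ |
|---|---|---|---|---|---|---|
| $P_S(v)$ | $p_i^S$ | $p_i^S-2$ | $p_m^S-1$ | $p_1^S-1$ | $i-10n^3$ | $10n^3$ |

The positions are distinct integers, and their order does not depend on $S$. First come $q_1,\dots,q_{n-2}$, then the row with $q_{n-1}$ inserted between $b_1$ and $a_1$, and then $z$.

Given two sets $S,T$, we measure distances to the left by $P_S$ and distances to the right by $P_T$:
$$
d(u,v)=\begin{cases}P_S(u)-P_S(v)&\text{if $v$ comes before $u$,}\\ P_T(v)-P_T(u)&\text{if $v$ comes after $u$.}\end{cases}
$$
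Give $a_0$ and all the $b_i$ radius $\tfrac12$. For the other vertices, with $1\le i<n$, put
$$
r_{a_i}=d(a_i,a_{i-1}),\qquad r_{q_i}=d(q_i,b_i),\qquad r_z=d(z,a_m),\qquad r_x=d(x,a_0)-1 .
$$
Say that $u$ *catches* another vertex $v$ if $d(u,v)\le r_u$. Let $G(S,T)$ be the graph in which two vertices are adjacent when at least one catches the other.

**Lemma 4.** *$G(S,T)$ is a proper tolerance graph. If $S=T$, the centres $P_S(v)$ and radii $r_v$ form a bicoloured representation of it with a single colour.*

*Proof.* The second statement is immediate. For the first, let $J_v=[P_T(v),\,P_S(v)+M]$ and $t_v=|J_v|-r_v$, where $M$ is so large that all the intervals overlap and all $t_v$ are positive. The left and right endpoints occur in the same order, so no interval contains another. Moreover,
$$
|J_u\cap J_v|=|J_u|-d(u,v).
$$
So $|J_u\cap J_v|\ge t_u$ exactly when $u$ catches $v$. ∎

Call an index $i$ with $1\le i<n$ *bad* if $i\in S$ and $i+1\notin T$.

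**Lemma 5.** *If $|S\cap[1,m]|>|T\cap[m+1,n]|$, then $G(S,T)$ is $Q$ together with the edges $a_ib_{i+1}$ for bad $i$.*

*Proof.* The vertices $q_1,\dots,q_{n-2},z$ are too far away to be caught by any of the remaining vertices, whose positions and radii lie in $[0,4n^3]$. We list what each vertex catches. Ranges are inclusive and refer to the order of positions.

- The vertices $a_0$ and $b_i$ catch nothing.
- The vertex $z$ catches the range from $a_m$ to $b_n$.
- For $i\le n-2$, the vertex $q_i$ catches everything up to $b_i$. This includes $q_{n-1}$ exactly when $i\ge2$.
- The vertex $q_{n-1}$ catches the range from $a_0$ to $b_{n-1}$, since its radius is at least $g_2^T+g_3^T-1>g_1^S$.
- For $i\ge1$, the vertex $a_i$ catches the preceding vertices back to $a_{i-1}$. The next vertex after $a_i$ is $b_{i+1}$, and
$$
d(a_i,b_{i+1})-r_{a_i}=g_{i+1}^T-2-g_i^S=1+n^2\bigl(\mathbf 1_{i+1\in T}-\mathbf 1_{i\in S}\bigr).
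$$
So $a_i$ catches $b_{i+1}$ exactly when $i$ is bad. It may then also catch its neighbours $x$ and $a_{i+1}$. It never reaches $b_{i+2}$, since $g_{i+1}^T+g_{i+2}^T-2>g_i^S$.
- The vertex $x$ catches the range from $b_1$ to $b_n$, since
$$
r_x-d(x,b_n)=\sum_{i\le m}g_i^S-\sum_{i>m}g_i^T-1\ \ge\ n^2-3m^2-1>0 .
$$

These catches give exactly the stated edges. ∎

Note that the hypothesis of Lemma 5 was used only in the last item.

### Properness

Take $S=\{1\}$ and $T=\{2\}$. No index is bad, and Lemma 5 applies because $m\ge2$. So $Q=G(S,T)$, which is a proper tolerance graph by Lemma 4.

### Minimality

If $e$ is a non-edge with an end $v$, then $Q-v=(Q+e)-v$. Every vertex of $Q$ is an end of one of the non-edges
$$
a_kb_{k+1},\quad a_kq_k\quad(1\le k<n),\qquad a_0b_1,\qquad xz .
$$
It therefore suffices to give a bicoloured representation of $Q+e$ for each of these. We start from the single-colour representation with $S=T$, and drop the superscripts.

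**(i) $e=a_kb_{k+1}$.** Take $S=\{1,\dots,k\}$. Lemma 5 applies and only $k$ is bad, so $G(S,S)=Q+e$.

**(ii) $e=a_kq_k$.** In representation (i), give $a_k$ the other colour and the interval $[p_{k-1},p_k]$. Its neighbours are now the vertices whose intervals meet this one.

For $i<k$ the interval of $a_i$ ends before $p_{i+1}$, and for $i>k$ it begins at $p_{i-1}$. The interval of $q_i$ contains $0$ and ends at $p_i-2$, that of $z$ begins at $p_m$, and that of $x$ contains $p_k$. So the neighbours of $a_k$ are $a_{k-1}$, $b_k$, $x$, the $q_i$ with $i\ge k$, the vertex $a_{k+1}$ if $k<n-1$, and $z$ if $k\ge m$. The graph is $Q+e$.

**(iii) $e=a_0b_1$.** In representation (i) with $k=1$, change the radius of $a_1$ to $3$ and that of $a_0$ to $g_1$. Now $a_1$ catches exactly $b_1,q_{n-1}$, and $a_0$ catches exactly $b_1,q_{n-1},a_1$. The graph is $Q+e$.

**(iv) $e=xz$.** Take $S=\varnothing$, so that no index is bad, and replace the interval of $x$ by $[1,p_n]$. Then $x$ catches the range from $b_1$ to $b_n$. Since $p_n=2p_m+3m^2$, its new centre is $p_m+(3m^2+1)/2$, which lies strictly between $a_m$ and $b_{m+1}$. So $x$ is still caught by $q_i$ exactly when $i>m$, is still not caught by $a_0$, and is now caught by $z$. The graph is $Q+e$.

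This completes the proof of the Theorem. ∎

## 4. The graphs $Q^m$ are interval-sandwich graphs

A graph is an *interval-sandwich graph* [1] if its vertices can be given closed intervals of positive length such that adjacent vertices have intersecting intervals, while for non-adjacent vertices neither interval contains the centre of the other. Question 6.3 of [1] asks whether every $Q^m$ is such a graph.

**Corollary.** *For every $m\ge2$, the graph $Q^m$ is an interval-sandwich graph.*

*Proof.* In representation (iii), reduce the radius of $a_0$ to $g_1-3$. Then $a_0$ catches nothing. So the pairs in which one interval contains the centre of the other are exactly the edges of $Q$ other than $a_0a_1$. The intervals of $a_0$ and $a_1$ meet at the point $g_1-3$. ∎

Consequently, bicoloured-interval graphs have no characterisation by finitely many forbidden induced subgraphs, even among graphs that are both proper tolerance graphs and interval-sandwich graphs.

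## References

[1] A. Basit, D. Suter and E. Zhang, *Bicoloured-interval and interval-sandwich graphs: two new classes in the tolerance hierarchy*, arXiv:2609.12293 (2026).

[2] K. P. Bogart, P. C. Fishburn, G. Isaak and L. Langley, *Proper and unit tolerance graphs*, Discrete Applied Mathematics 60 (1995), 99–117.

[3] M. C. Golumbic, C. L. Monma and W. T. Trotter, *Tolerance graphs*, Discrete Applied Mathematics 9 (1984), 157–170.

[4] M. C. Golumbic and A. N. Trenk, *Tolerance Graphs*, Cambridge University Press, 2004.
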